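# Arbitrary expansion histories in five-dimensional $F(T)$ gravity: Kaluza-Klein and Randall-Sundrum cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Randall-Sundrum (RS) type-II model of five-dimensional $F(T)$ gravity exactly for a spatially flat expanding brane. For every nonlinear $F$ the general solution contains a free function, so that no closed Friedmann equation holds on the brane. With $F$ fixed and the bulk empty, every expansion history occurs locally in time. For $F=T+\alpha T^2-2\Lambda_5$ with $\alpha>0$, all histories with non-negative scalar curvature and ordinary matter, including ΛCDM, occur for all time if and only if the brane tension does not exceed an explicit value. The evolution is non-unique for smooth thick branes as well. We also find the condition on $F$ for an anti-de Sitter (AdS) bulk. On a Kaluza-Klein (KK) circle the free function is absent, and vacuum inflation forces the circle to grow.

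## 1. Introduction

The observed acceleration of the universe may be due either to dark energy or to a change in the law of gravity. In $F(T)$ gravity, the torsion scalar $T$ in the teleparallel action is replaced by a function of it (for a review, see [1]). In four dimensions, the choice of $F$ and of the matter gives a closed equation for the scale factor of a flat Friedmann-Lemaître-Robertson-Walker (FLRW) universe.

Bamba, Nojiri and Odintsov [2] sought a five-dimensional origin for such models, and their findings are the main results reviewed in Ref. [3]. Building on Ref. [4], they proposed for the RS type-II model [5] the brane equation
$$
H^2F'(T)=-\tfrac1{12}\left[F(T)-4\Lambda-2\kappa^2\rho_{\rm m}-(\kappa_5^2/2)^2\,\mathcal I\,\rho_{\rm m}^2\right],\qquad T=-6H^2, \tag{1.1}
$$
where $\mathcal I$ depends on the equation of state. They obtained approximate de Sitter solutions for two forms of $F$, and an approximate inflationary KK solution for linear $F$. The bulk equations were not solved, and the condition on $F$ for an AdS bulk was left open.

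Later, Geng, Luo and Tseng [6] found that for linear $F$ the brane cosmology is that of general relativity. For nonlinear $F$, there are studies of brane cosmologies with constant $T$ [7], of junction conditions [8], and of static thick branes [9]. To our knowledge, the general cosmological solution has not been given.

In this article we derive that solution. We show that neither Eq. (1.1) nor any other closed equation governs the brane, and we establish when arbitrary histories exist for all time. The closest precedent is the non-unique evolution discovered in four dimensions in Refs. [10, 11], where the frame or an anisotropy is undetermined. Here the undetermined quantity is the isotropic scale factor itself, although the frame induced on the brane is the usual diagonal FLRW one.

We set $c=\hbar=1$ and $\kappa_5^2=8\pi G_5$. The signature is $(-++++)$, and the sign of $T$ is such that $T=-6H^2$ in four-dimensional FLRW space-time.

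Section 2 contains the field equations and their integration in the bulk. Section 3 treats the KK theory and then the RS model; the main statements are Results 2–4. Section 4 is a summary.

## 2. $F(T)$ gravity in five dimensions

Let $e^A$ $(A=0,\dots,4)$ be the parallel coframe, $e_A$ its dual, and ${\rm vol}=e^0\wedge\dots\wedge e^4$. We define $\Sigma_A=\iota_{e_A}{\rm vol}$, $\Sigma_{AB}=\iota_{e_B}\Sigma_A$ and $\Sigma_{ABC}=\iota_{e_C}\Sigma_{AB}$. The Levi-Civita forms $\omega^{AB}=\omega^{AB}{}_Ce^C$ in this frame equal the contortion up to sign, and $\Omega^{AB}$ is their curvature. The torsion scalar and the action are
$$
T\,{\rm vol}=\Omega^{AB}\wedge\Sigma_{AB}-d(\omega^{AB}\wedge\Sigma_{AB})=-\omega^A{}_C\wedge\omega^{CB}\wedge\Sigma_{AB}, \tag{2.1}
$$
$$
S=\frac1{2\kappa_5^2}\int F(T)\,{\rm vol}+S_{\rm matter}. \tag{2.2}
$$
Matter couples only to the metric.

Throughout, $T$ lies in an open interval on which $F$ is smooth, $F'>0$ and $F''\ne0$. We put
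$$
\phi=F'(T),\qquad V(\phi)=TF'-F,\qquad\text{so that}\quad dV/d\phi=T. \tag{2.3}
$$
The range of $\phi$ is an open interval $\mathcal J\subset(0,\infty)$. The linear theory $F=T-2\Lambda_5$, which we mention for comparison, has $\phi=1$ and $V=2\Lambda_5$.

The first form in Eq. (2.1) gives
$$
\delta(T\,{\rm vol})=\delta e^C\wedge\Omega^{AB}\wedge\Sigma_{ABC}+d(\delta e^C\wedge\omega^{AB}\wedge\Sigma_{ABC}).
$$
Since $\delta(F\,{\rm vol})=\phi\,\delta(T\,{\rm vol})-V\delta{\rm vol}$, we have
$$
\delta(F\,{\rm vol})=\delta e^C\wedge\left[(\phi\,\Omega^{AB}+d\phi\wedge\omega^{AB})\wedge\Sigma_{ABC}-V\Sigma_C\right]+d\left(\phi\,\delta e^C\wedge\omega^{AB}\wedge\Sigma_{ABC}\right). \tag{2.4}
$$
The gravitational equations are therefore
$$
\phi\,G^D{}_C-\tfrac12\,\delta^{DMN}_{CAB}\,e_M(\phi)\,\omega^{AB}{}_N+\tfrac12V\delta^D_C=\kappa_5^2\,\Theta^D{}_C. \tag{2.5}
$$
Here $G$ is the Einstein tensor, $\delta^{DMN}_{CAB}$ is the generalized Kronecker delta, and $\Theta$ is the energy-momentum tensor in the bulk.

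### 2.1 Cosmological frames

We consider all frames that are invariant under translations of $x^i$ $(i=1,2,3)$ and on which spatial rotations act by rigidly rotating $e^1,e^2,e^3$. These have $e^i=r\,dx^i$, while $e^0$, $e^4$ and $r>0$ are arbitrary on the two-dimensional surface transverse to the $x^i$. The metric is
$$
ds^2=h+r^2d\mathbf x^2,\qquad h=-(e^0)^2+(e^4)^2 .
$$
Below, $\mu,\nu\in\{0,4\}$, the symbols $\nabla$, $\Box$ and $R_h$ refer to $h$, and $X=(\nabla r)^2$.

The nonzero connection forms are $\omega^i{}_\mu=(\nabla_\mu r/r)e^i$ and $\omega^0{}_4\equiv\varpi$. With $W_\mu=\omega^\nu{}_{\mu\nu}$, Eq. (2.1) becomes
$$
T=\frac{6X}{r^2}+\frac6r\,W\cdot\nabla r,\qquad W\cdot\nabla r=(\varpi\wedge dr)(e_0,e_4). \tag{2.6}
$$
The Einstein tensor of the warped product is
$$
G_{\mu\nu}=-\frac3r\nabla_\mu\nabla_\nu r+3h_{\mu\nu}\Big(\frac{\Box r}r+\frac X{r^2}\Big),\qquad G^1{}_1=-\frac{R_h}2+\frac{2\Box r}r+\frac X{r^2}.
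$$
In terms of $Q_\mu=\phi\nabla_\mu r$, the components of Eq. (2.5) that do not vanish by symmetry are
$$
-\nabla_\mu Q_\nu+h_{\mu\nu}\Big(\nabla\cdot Q+\frac{\phi X}r+\frac{rV}6\Big)=\frac{\kappa_5^2r}3\,\Theta_{\mu\nu}, \tag{2.7}
$$
$$
\phi\,G^1{}_1+\nabla\phi\cdot\Big(\frac{2\nabla r}r+W\Big)+\frac V2=\kappa_5^2\,\Theta^1{}_1. \tag{2.8}
$$

The antisymmetric part of Eq. (2.7) is $d\phi\wedge dr=0$. Hence $\phi=\phi(r)$ locally wherever $dr\neq0$. By Eqs. (2.3) and (2.6), the middle term of Eq. (2.8) then equals
$$
\frac{d\phi}{dr}\Big(\frac Xr+\frac r6\frac{dV}{d\phi}\Big).
$$
After this substitution, Eqs. (2.7) and (2.8) are the Euler-Lagrange equations for $h$ and $r$ of the two-dimensional dilaton action
$$
I=\int d^2x\sqrt{-h}\left[\frac{Z(r)R_h+6r\phi X-r^3V}{2\kappa_5^2}+r^3\mathcal L_{\rm matter}\right],\qquad \frac{dZ}{dr}=3r^2\phi, \tag{2.9}
$$
in which $\phi(r)$ is a prescribed function.

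Thus, where $dr\ne0$, a frame is a solution exactly when two conditions hold for some function $\phi(r)$ with values in $\mathcal J$:

(i) The fields solve the equations of the action (2.9).

(ii) The scalar (2.6) equals $dV/d\phi$ evaluated at $\phi(r)$.

### 2.2 Empty bulk

Let $\Theta=0$. We integrate Eq. (2.7) by the method used for Birkhoff theorems in dilaton gravity and brane cosmology [12, 13]. We assume $(e_0+e_4)(r)>0$, which will hold in both applications.

Eliminating the trace from Eq. (2.7) gives
$$
\nabla_\mu Q_\nu=\Psi h_{\mu\nu},\qquad \Psi=-\frac{\phi X}r-\frac{rV}6. \tag{2.10}
$$
Write $Q=d\Phi$, where $d\Phi=\phi\,dr$, and put $Y=Q\cdot Q=\phi^2X$. Then $dY=2\Psi\,d\Phi$, so $Y$ depends only on $r$ and
$$
\frac{d}{dr}(r^2Y)=-\frac13r^3\phi V. \tag{2.11}
$$

Choose $u$ such that $du$ is a positive multiple of $e^0-e^4$. In the coordinates $(u,\Phi)$ we have $h_{\Phi\Phi}=0$, and the $\Phi\Phi$ component of Eq. (2.10) says that $h_{u\Phi}$ is independent of $\Phi$. A redefinition of $u$ sets $h_{u\Phi}=-1$. Since $h^{\Phi\Phi}=Y$, we obtain
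$$
ds^2=-Y(r)\,du^2-2\phi(r)\,du\,dr+r^2d\mathbf x^2, \tag{2.12}
$$
$$
e^0-e^4=e^{-\theta}du,\qquad e^0+e^4=e^{\theta}(Y\,du+2\phi\,dr). \tag{2.13}
$$
The rapidity $\theta(u,r)$ is given intrinsically by $e^{-\theta}=\phi\,(e_0+e_4)(r)$.

Conversely, the metric (2.12) satisfies $\nabla_\mu\nabla_\nu\Phi=\frac12(dY/d\Phi)h_{\mu\nu}$, so Eq. (2.11) implies Eq. (2.10). The action (2.9) is diffeomorphism invariant, so its $r$ equation follows from its $h$ equations when $dr\ne0$. Condition (i) therefore holds.

For condition (ii), the structure equations $d(e^0\pm e^4)=\mp\varpi\wedge(e^0\pm e^4)$ give
$$
\varpi=-d\theta+\frac1{2\phi}\frac{dY}{dr}\,du .
$$
Using $e^0\wedge e^4=\phi\,du\wedge dr$ and Eqs. (2.6) and (2.11), we find
$$
T=\frac{6Y}{\phi^2r^2}+\frac3{\phi^2r}\frac{dY}{dr}-\frac{6\,\partial_u\theta}{\phi r}=-\frac V\phi-\frac{6\,\partial_u\theta}{\phi r}.
$$
Condition (ii) is thus equivalent to
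$$
\partial_u\theta=\frac r6\left(F-2TF'\right), \tag{2.14}
$$
with the right-hand side evaluated at $T=(F')^{-1}(\phi(r))$.

Equations (2.11)–(2.14) give the general local solution. They place no restriction on $\phi(r)$. Whether this freedom survives depends on the global form of the fifth dimension.

## 3. Cosmologies from the KK and RS theories

### 3.1 The KK theory

KK cosmologies with specified frames were studied in Refs. [2, 14]. Diagonal homogeneous vacuum frames are known to have constant $T$ [15]. We allow arbitrary dependence on the fifth coordinate and an arbitrary boost.

Suppose that $\Theta=0$, that $\nabla r$ is timelike with $r$ increasing to the future, and that the level curves of $r$ are circles. The function $\theta$ is globally defined, so it has a maximum on each circle. Equation (2.14) then gives $F-2TF'=0$ on every circle. If $T$ were not constant, this equation would hold on an interval, where $F\propto\sqrt{|T|}$. Excluding that case, $T$ equals a constant $T_0$, and $V/\phi=-T_0$.

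Since $Y<0$, the closed forms $dt=d\Phi/\sqrt{-Y}$ and $dy=du+d\Phi/Y$ bring $h$ to $-dt^2+b^2dy^2$, with $b=\sqrt{-Y}=d\Phi/dt$. We write $r=a(t)$ and $H=\dot a/a$, and integrate Eq. (2.11).

**Result 1.** *Suppose that $F$ is not proportional to $\sqrt{|T|}$ on any interval. Every such vacuum has $T=T_0$ with $F(T_0)=2T_0F'(T_0)$. Its metric is homogeneous and satisfies, for a constant $C$,*
$$
H^2=-\frac{T_0}{12}+\frac C{a^4},\qquad b\propto aH. \tag{3.1}
$$

Hence $\ddot a>0$ exactly when the circle grows. The relation $b\propto aH$ needs only constant $\phi$, so it also holds for linear $F$. It excludes the inflation with a shrinking circle found in Refs. [2, 3], whose reduced action was already questioned in Ref. [6].

### 3.2 The RS type-II model

The space-time consists of two mirror copies of an empty bulk joined at the brane. As in Refs. [2, 4], the frame is continuous and $Z_2$ symmetric. Thus $e_4$ is normal to the brane, and we take it to point out of the first copy. On the brane, $e^0=d\tau$ and $r=a(\tau)$, and a dot now means $d/d\tau$.

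The brane energy-momentum tensor is $S^\beta{}_\gamma={\rm diag}(-\rho,P,P,P)$, with $\beta,\gamma=0,\dots,3$. It includes the tension $\lambda$, so that $\rho=\lambda+\rho_{\rm m}$ and $P=-\lambda+P_{\rm m}$.

Junction conditions in $F(T)$ gravity are discussed in Ref. [8]. We derive them from the action, because it is essential that none be missed. The scalar $T$ contains only first derivatives, so the action (2.2) is well defined for continuous, piecewise smooth frames.

Take an arbitrary variation $\delta e^C=\xi^C{}_De^D$, with no symmetry imposed. Let $K^\beta{}_\gamma=\omega^\beta{}_{4\gamma}$ be the extrinsic curvature. On the first copy, the last term of Eq. (2.4) yields the surface integrand
$$
\phi\,\xi^C{}_D\,\delta^{4DN}_{ABC}\,\omega^{AB}{}_N=2\phi\left[\xi^\gamma{}_\beta\,(K\delta^\beta_\gamma-K^\beta{}_\gamma)+\xi^4{}_\beta\,\omega^{\beta\gamma}{}_\gamma\right].
$$
On the mirror copy, the boundary orientation and $\omega^\beta{}_{4\gamma}$ change sign, whereas $\phi$ and $\omega^{\beta\gamma}{}_\gamma$ do not. The first term therefore doubles and the second cancels. The brane matter contributes $S^\beta{}_\gamma\xi^\gamma{}_\beta$ to $\delta S$. The complete junction condition is
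$$
\phi\,(K^\beta{}_\gamma-K\delta^\beta_\gamma)=\tfrac12\kappa_5^2S^\beta{}_\gamma .
$$
For $K^\beta{}_\gamma={\rm diag}(K_t,K_s,K_s,K_s)$, where $K_s=e_4(r)/r$, it reads
$$
\phi K_s=\sigma\equiv\frac{\kappa_5^2\rho}6,\qquad \phi K_t=-\frac{\kappa_5^2}6(2\rho+3P). \tag{3.2}
$$

Assume $H>0$ and $\rho>0$. On the brane $\phi\,(e_0+e_4)(r)=a(\phi H+\sigma)>0$, so Sec. 2.2 applies in a neighborhood of it.

We differentiate $Q\cdot e_4=a\phi K_s$ along the brane. Equation (2.10) and $\nabla_{e_0}e_4=K_te_0$ give $d(a\phi K_s)/d\tau=\dot a\,\phi K_t$. Given the first condition in Eq. (3.2), the second is therefore equivalent to
$$
\dot\rho+3H(\rho+P)=0. \tag{3.3}
$$

Evaluating $Y=Q\cdot Q$ on the brane gives
$$
Y(a)=a^2(\sigma^2-\phi^2H^2). \tag{3.4}
$$
Together with Eq. (2.11), this yields the exact replacement for Eq. (1.1):
$$
\phi(a)^2H^2=\frac{\kappa_5^4\rho^2}{36}+\frac1{a^4}\left[\mathcal C+\frac13\int^a r^3\phi(r)\,V(\phi(r))\,dr\right], \tag{3.5}
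$$
where $\mathcal C$ is a constant.

Let $R=6\dot H+12H^2$ be the scalar curvature of the brane. By Eq. (3.3),
$$
\frac d{d\tau}\left[a^4(\sigma^2-\phi^2H^2)\right]=-a^4H\left[\frac{\kappa_5^4}{18}\rho(\rho+3P)+\frac R3\phi^2+H\frac{d\phi^2}{d\tau}\right].
$$
Hence the function (3.4) satisfies Eq. (2.11) if and only if
$$
\boxed{\;3H\frac{d\phi^2}{d\tau}=\mathcal G(\tau,\phi)\equiv\phi V(\phi)-R\phi^2-\frac{\kappa_5^4}6\rho(\rho+3P).\;} \tag{3.6}
$$

We now show that these equations are also sufficient. By a *history* we mean smooth functions $(a,\rho,P)$ on an interval $(\tau_-,\tau_+)$ that satisfy $a>0$, $H>0$, $\rho>0$ and Eq. (3.3).

Take a history and a solution $\phi(\tau)\in\mathcal J$ of Eq. (3.6). Since $\dot a>0$, every function of $\tau$ is a function of $r=a(\tau)$. Define $Y$ by Eq. (3.4), and set
$$
e^{-\theta_b}=a(\sigma+\phi H),\qquad \dot u_b=e^{\theta_b},\qquad \theta(u,r)=\theta_b(r)+\frac r6(F-2TF')\,[u-u_b(r)]. \tag{3.7}
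$$
On the region $u\ge u_b(r)$, the frame (2.13) is smooth, including at any zeros of $Y$. It solves the bulk equations because Eqs. (2.11) and (2.14) hold.

Along the boundary $u=u_b(r)$ we have
$$
e^0-e^4=d\tau,\qquad e^0+e^4=e^{\theta_b}\left[a(\sigma-\phi H)+2a\phi H\right]d\tau=d\tau .
$$
Thus $\tau$ is proper time and $e_4$ is normal. Moreover $\phi\,e_4(r)=e^{-\theta_b}-\phi\dot a=a\sigma$, which is the first junction condition. The second follows from Eq. (3.3). Finally, $e_4(u)<0$ and $e_4(r)>0$, so $e_4$ points outward. The doubled region is therefore a stationary point of the action.

**Result 2.** *A history occurs on the brane if and only if Eq. (3.6) has a solution $\phi(\tau)\in\mathcal J$. For each such $\phi$, Eqs. (2.13), (3.4) and (3.7) give a five-dimensional solution. Near the brane, every solution with $H>0$ and $\rho>0$ has this form.*

### 3.3 The AdS bulk

For the metric (2.12), $g_{rr}=0$, while the $rr$ component of the Ricci tensor is $3(d\phi/dr)/(r\phi)$. In view of Eq. (2.5), the bulk is an Einstein space if and only if $T$ is a constant $T_0$. In that case $Y=\phi^2(r^2/l^2-C/r^2)$ and
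$$
H^2=\frac{\kappa_5^4(\lambda+\rho_{\rm m})^2}{36F'(T_0)^2}-\frac1{l^2}+\frac C{a^4},\qquad \frac1{l^2}\equiv\frac{F(T_0)-T_0F'(T_0)}{12F'(T_0)}. \tag{3.8}
$$
This is the equation of Ref. [16], with couplings that depend on the integration constant $T_0$.

For the frames of Sec. 2.1, this answers the question raised in Ref. [2]. An AdS bulk exists exactly when $F(T_0)>T_0F'(T_0)$ for some $T_0$. If the frame must also be independent of $u$, Eq. (2.14) strengthens the condition to $F(T_0)=2T_0F'(T_0)$ with $T_0=12/l^2>0$.

For nonlinear $F$, however, an Einstein bulk is an additional assumption. We next examine the solutions without it.

### 3.4 Realization of arbitrary expansion histories

For linear $F$, Eq. (3.6) is an equation for $a(\tau)$. For nonlinear $F$, it is a single equation for the two functions $a$ and $\phi$. Once a history is prescribed, it is a regular first-order equation for $\phi$. It has a unique local solution for every initial value $\phi(\tau_0)\in\mathcal J$.

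Suppose that two histories agree for $\tau\le\tau_0$ and have the same $\phi(\tau_0)$ and $u_b(\tau_0)$. Their frames then agree on the whole region $r\le a(\tau_0)$. This region contains spacelike slices that start on the brane at $\tau_0$ and run through all smaller $r$. Indeed, by Eq. (2.12), any curve with sufficiently small negative $du/dr$ is spacelike.

**Result 3.** *Fix any nonlinear $F$ as in Sec. 2.*

*(a) Every history occurs on the brane in a neighborhood of each of its instants. In particular, no nontrivial algebraic or differential equation for $a$ in terms of $\rho$ and $P$, other than Eq. (3.3) and its consequences, holds for all solutions.*

*(b) Given a solution and a time $\tau_0$, every history that continues it smoothly beyond $\tau_0$ occurs for some further time, with the same five-dimensional Cauchy data.*

The reason is that $\phi$ is carried along the curves of constant $r$. An expanding brane continually emits new such curves into the bulk, and the junction conditions do not assign a value of $\phi$ to them.

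Next we consider existence for all time. Assume that
$$
\mathcal J=(0,\infty),\qquad V\ \text{is bounded as }\phi\to0,\qquad V\ge c_0\,\phi^{1+\epsilon}\ \text{ for large }\phi, \tag{3.9}
$$
with constants $c_0,\epsilon>0$. Define $\lambda_{\rm c}\geq0$ by
$$
\kappa_5^4\lambda_{\rm c}^2=-\frac83\inf_{\phi>0}\phi V(\phi). \tag{3.10}
$$
For a given tension $\lambda>0$, we call a history *ordinary* if $R\ge0$, $\rho_{\rm m}\ge0$ and $P_{\rm m}\ge0$. Such a history obeys
$$
\rho(\rho+3P)\ge(\lambda+\rho_{\rm m})(\rho_{\rm m}-2\lambda)=\left(\rho_{\rm m}-\tfrac\lambda2\right)^2-\tfrac94\lambda^2, \tag{3.11}
$$
with equality for dust.

*Case $\lambda\le\lambda_{\rm c}$.* The infimum in Eq. (3.10) is negative, so it is attained at some $\phi_*>0$. By Eq. (3.11), every ordinary history has $\mathcal G(\tau,\phi_*)\le0$ at all times.

Take $\tau_n\uparrow\tau_+$, and solve Eq. (3.6) backward from $\phi_n(\tau_n)=\phi_*$. The comparison principle gives $\phi_n\ge\phi_*$.

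For an upper bound, put $\psi=\phi^2$. On any compact time interval, Eq. (3.9) provides constants $c,\psi_1>0$ such that
$$
\dot\psi\ge c\,\psi^{1+\epsilon/2}\qquad\text{whenever }\psi\ge\psi_1 .
$$
Hence $\phi_n$ cannot diverge backward in time, and it exists on $(\tau_-,\tau_n]$. If $\psi_n(\tau)>\psi_1$, we integrate this inequality over $[\tau,\tau+\delta]$, where $\tau+\delta\le\tau_n$. In all cases we obtain
$$
\psi_n(\tau)\le\max\left\{\psi_1,\ (\epsilon c\delta/2)^{-2/\epsilon}\right\}.
$$
This bound is independent of $n$.

The sequence $\phi_n$ is non-decreasing, because $\phi_{n+1}(\tau_n)\ge\phi_*=\phi_n(\tau_n)$ and solutions cannot cross. It therefore converges. By dominated convergence in the integral form of Eq. (3.6), the limit is a solution on all of $(\tau_-,\tau_+)$.

*Case $\lambda>\lambda_{\rm c}$.* By Eqs. (3.9) and (3.10), there is $c>0$ such that
$$
\phi V+\tfrac38\kappa_5^4\lambda^2\ge3c\,(1+\phi^{2+\epsilon})\qquad\text{for all }\phi>0 .
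$$
Consider the ordinary history $a=e^{H\tau}$, with constant $H$ and with dust $\rho_{\rm m}=\lambda/(2a^3)$. Choose $\delta>0$, independent of $H$, so that $\kappa_5^4(\rho_{\rm m}-\lambda/2)^2/6\le c$ for $|\ln a|\le\delta$. If $12H^2\le c$, Eq. (3.6) gives on this range
$$
3H^2\frac{d\psi}{d\ln a}\ge c\,(1+\psi^{1+\epsilon/2}).
$$
A solution covering the range would imply
$$
2\delta\le\frac{3H^2}c\int_0^\infty\frac{d\psi}{1+\psi^{1+\epsilon/2}} .
$$
The integral is finite, so this fails for sufficiently small $H$.

Combining the two cases with Result 2, we obtain a sharp criterion.

**Result 4.** *Let $F$ satisfy Eq. (3.9), and let $\lambda>0$. Every ordinary history occurs on the brane over its entire time interval if and only if $\lambda\le\lambda_{\rm c}$.*

As an example, take $F=T+\alpha T^2-2\Lambda_5$ with $\alpha>0$ and $\Lambda_5<0$. Then $V=(\phi-1)^2/(4\alpha)+2\Lambda_5$, and minimizing $\phi V$ gives
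$$
\kappa_5^4\lambda_{\rm c}^2=\frac{4\phi_*^2(\phi_*-1)}{3\alpha},\qquad \phi_*=\frac{2+\sqrt{1-24\alpha\Lambda_5}}3. \tag{3.12}
$$
Evaluating $\phi V$ at $\phi=1$ shows that $\kappa_5^4\lambda_{\rm c}^2\ge-16\Lambda_5/3$, however small $\alpha$ is. The model $F=T^2/\bar M^2+\zeta\Lambda_5$ of Refs. [2, 3] also satisfies Eq. (3.9) on its branch $T>0$. It has $\lambda_{\rm c}>0$ when $\zeta\Lambda_5>0$.

The ΛCDM law $H^2=H_0^2(\Omega_{\rm r}a^{-4}+\Omega_{\rm m}a^{-3}+\Omega_\Lambda)$ has $R=3H_0^2(\Omega_{\rm m}a^{-3}+4\Omega_\Lambda)$. For $\lambda\le\lambda_{\rm c}$ it is thus an exact solution from the big bang to the infinite future. This holds for all positive values of its parameters, whatever ordinary matter the brane actually carries. The same action also admits de Sitter expansion at every rate, and the Big Rip histories $a\propto(\tau_{\rm s}-\tau)^{-q}$ for every $q>0$.

For $\alpha<0$ there is a global statement toward the future that needs no bound on $\lambda$ or $R$. Suppose that $\rho_{\rm m}+3P_{\rm m}<2\lambda$ on $[\tau_0,\tau_+)$, so that $\rho+3P<0$. On each compact time interval, $\mathcal G$ is positive for small $\phi$ and negative for large $\phi$. Every initial value $\phi(\tau_0)>0$ therefore gives a solution on all of $[\tau_0,\tau_+)$. In this model a given past can be followed by any such future.

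### 3.5 Thick branes

Finally, we show that the non-uniqueness is not caused by the thin-brane idealization. We replace the brane by a canonical bulk scalar $\chi$ with a smooth potential, as in Ref. [9], and write $h=e^{2\eta}(-dt^2+dy^2)$.

Consider a smooth solution that is symmetric under $y\to-y$ and has $\partial_tr>0$ at $p=(t_0,0)$. Put $a_0=r(p)$. We assume that the warp factor is peaked at the core, in the following sense: $r\le a_0$ for $t\le t_0$, and the sets $\{r\ge a_0,\ t\le t_0+\delta\}$ shrink to $p$ as $\delta\to0$.

Near $p$ we have $\phi=\phi(r)$. Choose any smooth $\tilde\phi(r)\in\mathcal J$ that equals $\phi(r)$ for $r\le a_0$. We verify conditions (i) and (ii) of Sec. 2.1 for $\tilde\phi$.

(i) Consider the action (2.9) with $\tilde\phi$. The trace of its $h$ equation, its $r$ equation and its $\chi$ equation form a semilinear wave system for $(r,\eta,\chi)$. The remaining components $E_{\pm\pm}$ of the $h$ equation, in the null coordinates $t\pm y$, obey $\partial_\mp E_{\pm\pm}=0$ by diffeomorphism invariance.

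The original data at $t_0$ satisfy these constraints, because $r\le a_0$ there. They thus determine a unique local solution, which is even in $y$. The curve $r=a_0$ is spacelike near $p$. By uniqueness in domains of dependence, the new solution equals the old one to the past of this curve.

(ii) Boosting the diagonal frame by a rapidity $\theta$ changes $\varpi$ by $-d\theta$. By Eq. (2.6), condition (ii) prescribes the derivative of $\theta$ along the curves of constant $r$. These curves cross $y=0$ transversally. Integration from $\theta=0$ at $y=0$ gives a smooth $Z_2$-symmetric frame, which equals the old frame for $r\le a_0$.

Keeping the old solution elsewhere, we obtain a smooth solution for $t\le t_0+\delta$ with some $\delta>0$. For given $(h,r,\chi)$, a null component of Eq. (2.7) is a linear first-order equation that determines $\phi(r)$ from $\phi(a_0)$. Different choices of $\tilde\phi$ near $a_0$ therefore give different fields $(h,r,\chi)$.

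**Result 5.** *For every nonlinear $F$, each such expanding thick brane has infinitely many smooth $Z_2$-symmetric continuations beyond $t_0$. They differ in the metric or the scalar field.*

Branes of this kind exist for every $F$ and suitable potentials. With $\phi$ constant, condition (i) is Einstein's equation, which has thick de Sitter branes $r=e^{Ht+A(y)}$ with $A$ decreasing in $|y|$ [17]. Step (ii) then supplies the frame.

## 4. Summary

We have solved the RS type-II model of $F(T)$ gravity for a flat expanding brane. The bulk equations and the junction conditions reduce to energy conservation and Eq. (3.6), which involves both the scale factor and $F'(T)$.

For nonlinear $F$, every expansion history therefore occurs locally, and the initial data do not select among them. For the class (3.9), all ordinary histories occur globally exactly when $\lambda\le\lambda_{\rm c}$. The evolution of smooth thick branes is also non-unique. We have further obtained the condition on $F$ for an AdS bulk. On a KK circle, periodicity of the frame removes the free function and ties inflation to the growth of the circle.

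The classification applies to the frames of Sec. 2.1, continuous across a brane that couples only to the metric. Allowing less symmetric frames cannot remove the solutions found here. We have not studied their stability.

Accelerated expansion on an $F(T)$ brane is thus possible, but the action does not predict it. A prediction requires an additional condition on the bulk. If the bulk is required to be an Einstein space, the result is the standard RS cosmology (3.8) with rescaled constants.

## References

[1] Y.-F. Cai, S. Capozziello, M. De Laurentis and E. N. Saridakis, arXiv:1511.07586.

[2] K. Bamba, S. Nojiri and S. D. Odintsov, Phys. Lett. B **725** (2013) 368, arXiv:1304.6191.

[3] K. Bamba and S. D. Odintsov, arXiv:1402.7114.

[4] K. Nozari, A. Behboodi and S. Akhshabi, Phys. Lett. B **723** (2013) 201, arXiv:1212.5772.

[5] L. Randall and R. Sundrum, Phys. Rev. Lett. **83** (1999) 4690.

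[6] C.-Q. Geng, L.-W. Luo and H.-H. Tseng, arXiv:1403.3161.

[7] K. Atazadeh and A. Eghbali, arXiv:1406.0624.

[8] Á. de la Cruz-Dombriz, P. K. S. Dunsby and D. Sáez-Gómez, arXiv:1406.2334.

[9] J. Yang, Y.-L. Li, Y. Zhong and Y. Li, Phys. Rev. D **85** (2012) 084033; Z.-J. Li, H.-L. Jia, Q. Tan and W.-D. Guo, arXiv:2604.07858.

[10] Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, Phys. Rev. D **88** (2013) 024019, arXiv:1303.0993.

[11] K. Izumi, J.-A. Gu and Y. C. Ong, Phys. Rev. D **89** (2014) 084025, arXiv:1309.6461.

[12] D. Grumiller, W. Kummer and D. V. Vassilevich, Phys. Rept. **369** (2002) 327.

[13] P. Bowcock, C. Charmousis and R. Gregory, Class. Quant. Grav. **17** (2000) 4745.

[14] F. Fiorini, P. A. González and Y. Vásquez, arXiv:1304.1912.

[15] A. Paliathanasis, J. D. Barrow and P. G. L. Leach, arXiv:1606.00659; A. Golovnev and M. Hemida, arXiv:2508.15322.

[16] P. Binétruy, C. Deffayet, U. Ellwanger and D. Langlois, Phys. Lett. B **477** (2000) 285.

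[17] A. Wang, Phys. Rev. D **66** (2002) 024024.
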